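\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\DD}{\mathbb D}
\newcommand{\gJ}{\mathrel{\mathscr J}}
\newcommand{\gR}{\mathrel{\mathscr R}}
\newcommand{\gL}{\mathrel{\mathscr L}}
\newcommand{\gD}{\mathrel{\mathscr D}}

\begin{document}

\title[Semigroups with the iteration property]{The Burnside problem for semigroups with the iteration property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A semigroup has the iteration property $C(n,m)$ if, in every product of $m$ elements, some block of consecutive factors can be replaced by its $n$th power without changing the product. We prove that a finitely generated semigroup satisfying $C(2,m)$ or $C(3,m)$ is finite, for every $m$. This settles a problem left open by de Luca and Varricchio, who obtained the same conclusion from a stronger, one-sided condition. For arbitrary $n\geq 2$, a semigroup satisfying $C(n,m)$ is locally finite if and only if its subgroups are.

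These results follow from a general finiteness theorem. A periodic semigroup with locally finite subgroups is locally finite provided that, for some $m$, every product $s_1\cdots s_m$ belongs to the ideal generated by the elements $s_js_i$ with $i\leq j$.
\end{abstract}

\maketitle

\section{Introduction}

A finitely generated periodic semigroup can be infinite even when all of its subgroups are trivial~\cite{MH}. Much of the work on the Burnside problem for semigroups therefore looks for additional conditions that force finiteness; see~\cite{dLVbook}. The classical example is the theorem of Green and Rees~\cite{GR}: for $n\geq 2$, the semigroups satisfying $x=x^n$ are locally finite exactly when the groups satisfying $x^{n-1}=1$ are. In particular, the identities $x=x^2$ and $x=x^3$ imply local finiteness.

The iteration property weakens these identities in the manner of the block pumping lemma of language theory~\cite{EPR}. It was studied by de Luca and Restivo~\cite{dLR} and by de Luca and Varricchio~\cite{dLV91,dLVbook}. A semigroup $S$ satisfies $C(n,m)$ if, for all $s_1,\dots,s_m\in S$, there are $1\leq i\leq j\leq m$ with
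\begin{equation}\label{eq:iteration}
s_1\cdots s_m=s_1\cdots s_{i-1}(s_i\cdots s_j)^ns_{j+1}\cdots s_m.
\end{equation}
Thus $C(n,1)$ is the identity $x=x^n$, whereas every finite semigroup satisfies $C(n,m)$ for large $m$. The problem is whether $C(2,m)$ and $C(3,m)$ force a finitely generated semigroup to be finite.

De Luca and Varricchio~\cite{dLV91} proved finiteness under the stronger conditions $D(2,m)$ and $D(3,m)$, in which~\eqref{eq:iteration} must hold with $s_{j+1}\cdots s_m$ removed from both sides. Such an equality makes $s_1\cdots s_j$ $\mathscr R$-equivalent to one of its extensions, which is information that~\eqref{eq:iteration} does not provide. To the best of our knowledge, finiteness under the two-sided conditions was previously known only for $m\leq 3$. We refer to~\cite[Chapter~3]{dLVbook} for an account of the problem.

We solve the problem for every $m$. More generally, for each $n\geq 2$ we show that a semigroup satisfying $C(n,m)$ is locally finite if its subgroups are. The hypothesis on subgroups is automatic for $n=2,3$, and it cannot be removed in general.

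The proof uses only two consequences of~\eqref{eq:iteration}: the semigroup is periodic, and $s_1\cdots s_m$ is divisible by some $s_js_i$ with $i\leq j$. We call the second of these the descent property. It is also implied by the permutation property of Restivo and Reutenauer~\cite{RR}. We show that, in a periodic semigroup with the descent property, all long factors of a uniformly recurrent word take their values in one regular $\mathscr J$-class. The returns of a long prefix then define automorphisms of one object of the Sch\"utzenberger category of Costa and Steinberg~\cite{CS}, and this reduces the question to groups. Bi-ideal sequences and uniformly recurrent words are established tools for finiteness problems~\cite{CoSch,Sapir,dLVbook}. Our new ingredient is Proposition~\ref{p:prefixes}, which plays a bi-ideal sequence against a prime ideal.

Section~\ref{s:prelim} collects what we need about Green's relations and infinite words. Section~\ref{s:descent} introduces the descent property and studies its effect on prime ideals. The general finiteness theorem is proved in Section~\ref{s:finiteness}. The last section applies it to the iteration property and to regular languages.

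\section{Preliminaries}\label{s:prelim}

\subsection{Green's relations and the Sch\"utzenberger category}

We write $S^1$ for the semigroup $S$ with an identity adjoined. An element $t$ \emph{divides} $s$ if $s\in S^1tS^1$. A \emph{subgroup} of $S$ is a subsemigroup that is a group. The semigroup $S$ is \emph{periodic} if every element has an idempotent power, and \emph{locally finite} if every finitely generated subsemigroup is finite. Periodic semigroups are \emph{stable}, meaning that
\[
s\gJ st\implies s\gR st\qquad\text{and}\qquad s\gJ ts\implies s\gL ts,
\]
and hence they satisfy $\mathscr D=\mathscr J$. See~\cite[Appendix~A]{qtheory} for background.

The \emph{Sch\"utzenberger category} $\DD(S)$ has the elements of $S$ as its objects. Its arrows from $t$ to $s$ are the triples $(s,u,t)$ with $u\in sS^1\cap S^1t$, and they are composed by the rule
\begin{equation}\label{eq:composition}
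(s,xt,t)(t,ty,r)=(s,xty,r)\qquad (x,y\in S^1).
\end{equation}
We need the following facts from~\cite[Section~3]{CS}.

\begin{Prop}\label{p:category}
Let $S$ be a semigroup.
\begin{enumerate}
\item An arrow $(s,u,t)$ of $\DD(S)$ is invertible exactly when $s\gR u\gL t$. Hence the isomorphism classes of objects are the $\mathscr D$-classes.
\item The automorphism group of the object $s$ is isomorphic to the Sch\"utzenberger group of the $\mathscr H$-class of $s$. If $s$ is idempotent, this is the maximal subgroup at $s$.
\end{enumerate}
\end{Prop}

They will be used through the next lemma.

\begin{Lemma}\label{l:returns}
Let $S$ be a periodic semigroup whose subgroups are locally finite, and let $s\in S$ be $\mathscr J$-equivalent to an idempotent. Let $X\subseteq S$ be a finite set such that $sx\in S^1s$ and $sx\gJ s$ for all $x\in X$. Then the set
\[
\{sx_1\cdots x_k\mid k\geq 1,\ x_1,\dots,x_k\in X\}
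\]
is finite.
\end{Lemma}

\begin{proof}
For $x\in X$, the triple $g_x=(s,sx,s)$ is an arrow of $\DD(S)$. Stability gives $s\gR sx\gL s$, so $g_x$ is an automorphism of $s$. Since $\mathscr D=\mathscr J$, the object $s$ is isomorphic to an idempotent. Its automorphism group is therefore isomorphic to a subgroup of $S$, and so the $g_x$ generate a finite group. By~\eqref{eq:composition},
\[
g_{x_1}\cdots g_{x_k}=(s,sx_1\cdots x_k,s),
\]
and the lemma follows.
\end{proof}

\subsection{Uniformly recurrent words}

Throughout, $A$ is a finite alphabet. Factors, prefixes and suffixes are understood to be finite and nonempty. A right infinite word $\xi$ over $A$ is \emph{uniformly recurrent} if each of its factors occurs in all of its sufficiently long factors. In that case, for any two factors $u,v$ of $\xi$, there is a word $w$ such that $uwv$ is a factor of $\xi$. The following lemma is standard; see~\cite[Chapter~2]{dLVbook}. It expresses the fact that every nonempty subshift contains a minimal one.

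\begin{Lemma}\label{l:minimal}
If $L\subseteq A^+$ is infinite and closed under taking factors, then there is a uniformly recurrent word all of whose factors belong to $L$.
\end{Lemma}

We say that a word $f$ has \emph{depth at least $d$} if it has suffixes $f_1,\dots,f_d$ such that $f_i$ is a proper prefix of $f_{i+1}$ for $1\leq i<d$. Each $f_i$ is then both a prefix and a suffix of $f_{i+1}$. This is a bi-ideal sequence in which the two occurrences are allowed to overlap.

\begin{Lemma}\label{l:depth}
Let $\xi$ be uniformly recurrent and let $d\geq 1$. There is an integer $N_d\geq 1$ such that every factor of $\xi$ of length $N_d$ has depth at least $d$.
\end{Lemma}

\begin{proof}
Take $N_1=1$. Given $N_d$, choose $R\geq N_d$ such that every factor of $\xi$ of length $R$ contains every factor of length at most $N_d$, and put $N_{d+1}=R+1$.

Let $f$ be a factor of length $N_{d+1}$. Its suffix of length $N_d$ has depth at least $d$, witnessed by $f_1,\dots,f_d$, say. The word $f_d$ also occurs in the prefix of $f$ of length $R$. Let $f_{d+1}$ be the suffix of $f$ that begins with this occurrence. Then $f_d$ is a proper prefix of $f_{d+1}$.
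\end{proof}

\section{The descent property and prime filters}\label{s:descent}

\subsection{The descent property}

\begin{Def}
Let $m\geq 1$. A semigroup $S$ has the \emph{descent property of degree $m$} if, for all $s_1,\dots,s_m\in S$, there are $1\leq i\leq j\leq m$ such that $s_js_i$ divides $s_1\cdots s_m$. It has the \emph{descent property} if this holds for some $m$.
\end{Def}

A sequence $s_1,\dots,s_m$ is \emph{$n$-iterable} if~\eqref{eq:iteration} holds for some $i\leq j$. It is \emph{permutable} if $s_1\cdots s_m=s_{\sigma(1)}\cdots s_{\sigma(m)}$ for some permutation $\sigma$ other than the identity.

\begin{Prop}\label{p:examples}
Each of the following conditions on a semigroup $S$ implies the descent property of degree $m$.
\begin{enumerate}
\item For all $s_1,\dots,s_m\in S$ there is a word $w\neq x_1\cdots x_m$ over the alphabet $\{x_1,\dots,x_m\}$, containing every letter, such that
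\[
s_1\cdots s_m=w(s_1,\dots,s_m).
\]
\item Every sequence of $m$ elements of $S$ is either permutable or $n$-iterable for some $n\geq 2$, where $n$ may depend on the sequence.
\end{enumerate}
\end{Prop}

\begin{proof}
The only word that contains every letter and has strictly increasing indices is $x_1\cdots x_m$. Hence the word $w$ in (1) has a factor $x_jx_i$ with $i\leq j$, and $s_js_i$ divides $s_1\cdots s_m$. Condition (2) is a special case of (1).
\end{proof}

\subsection{Prime filters}

It is convenient to work with the complements of prime ideals. A nonempty subset $F$ of $S$ is a \emph{prime filter} if it contains all divisors of its elements and if, for all $s,t\in F$, there is $c\in S^1$ with $sct\in F$. We shall use two kinds of prime filters.

\begin{Lemma}\label{l:filters}
Let $S$ be a semigroup.
\begin{enumerate}
\item If $e\in S$ is idempotent, then the set $F_e$ of divisors of $e$ is a prime filter.
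\item Let $\varphi\colon A^+\to S$ be a homomorphism and let $\xi$ be uniformly recurrent. Then the set $F_\xi$ of elements that divide $\varphi(u)$ for some factor $u$ of $\xi$ is a prime filter.
\end{enumerate}
\end{Lemma}

\begin{proof}
Both sets are nonempty and closed under taking divisors. If $e=psq=p'tq'$ with $p,q,p',q'\in S^1$, then $s(qp')t$ divides $e^2=e$. This proves (1).

For (2), suppose that $\varphi(u)=psq$ and $\varphi(v)=p'tq'$, where $u,v$ are factors of $\xi$. Choose $w\in A^+$ such that $uwv$ is a factor of $\xi$. Then $s(q\varphi(w)p')t$ divides $\varphi(uwv)$.
\end{proof}

In the terminology of automata theory, the next lemma bounds the size of a triangular fooling set for a prime filter. It is the only place where we apply the definition of the descent property.

\begin{Lemma}\label{l:triangle}
Let $S$ have the descent property of degree $m$, and let $F$ be a prime filter of $S$. Suppose that $a_0,\dots,a_m,b_0,\dots,b_m\in S$ satisfy $a_ib_i\in F$ for all $i$. Then $a_jb_i\in F$ for some $0\leq i<j\leq m$.
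\end{Lemma}

\begin{proof}
Applying primeness $m$ times, we find $c_1,\dots,c_m\in S^1$ such that
\[
z=(a_0b_0)c_1(a_1b_1)c_2\cdots c_m(a_mb_m)\in F.
\]
Put $s_k=b_{k-1}c_ka_k$ for $1\leq k\leq m$, so that $z=a_0s_1\cdots s_mb_m$. By the descent property, there are $1\leq k\leq j\leq m$ such that
\[
s_js_k=b_{j-1}c_j(a_jb_{k-1})c_ka_k
\]
divides $s_1\cdots s_m$. Hence $a_jb_{k-1}$ divides $z$, and so it belongs to $F$. Take $i=k-1$.
\end{proof}

It follows that the prefixes of a word cannot leave a prime filter for the first time at a word of large depth.

\begin{Prop}\label{p:prefixes}
Let $S$ have the descent property of degree $m$, let $F$ be a prime filter of $S$, and let $\varphi\colon A^+\to S$ be a homomorphism. Let $f\in A^+$ have depth at least $m+3$. If $\varphi(p)\in F$ for every proper prefix $p$ of $f$, then $\varphi(f)\in F$.
\end{Prop}

\begin{proof}
Let $f_1,\dots,f_{m+3}$ be suffixes of $f$, each a proper prefix of the next. For $1\leq k\leq m+2$, write $f=p_kf_k$. The word $p_k$ is nonempty because $f_k$ is shorter than $f_{m+3}$. Since the $f_l$ are ordered by the prefix relation, we have
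\begin{align}
&p_kf_l \text{ is a proper prefix of } f &&\text{if } l<k,\label{eq:below}\\
&f \text{ is a prefix of } p_kf_l &&\text{if } l\geq k.\label{eq:above}
\end{align}
For $0\leq i\leq m$, put
\[
a_i=\varphi(p_{m+2-i}),\qquad b_i=\varphi(f_{m+1-i}).
\]
By~\eqref{eq:below} and the hypothesis, $a_ib_i\in F$ for all $i$. Lemma~\ref{l:triangle} gives $i<j$ with $a_jb_i\in F$. As $m+1-i\geq m+2-j$, it follows from~\eqref{eq:above} that $\varphi(f)$ divides $a_jb_i$. Thus $\varphi(f)\in F$.
\end{proof}

\section{A finiteness theorem for periodic semigroups}\label{s:finiteness}

Let $\xi$ be an infinite word and let $N\geq 1$. Denote by $L_N(\xi)$ the set of words in $A^+$ all of whose factors of length at most $N$ are factors of $\xi$. This set contains every factor of $\xi$ and is closed under taking factors. In the following lemma, it is essential that $N$ does not depend on the filter.

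\begin{Lemma}\label{l:local}
Let $S$ have the descent property, let $\varphi\colon A^+\to S$ be a homomorphism, and let $\xi$ be uniformly recurrent. There is $N\geq 1$ with the following property: if a prime filter of $S$ contains $\varphi(u)$ for every factor $u$ of $\xi$ of length $N$, then it contains $\varphi(L_N(\xi))$.
\end{Lemma}

\begin{proof}
Suppose that $S$ has the descent property of degree $m$, and let $N=N_{m+3}$ be given by Lemma~\ref{l:depth}. Let $F$ be a prime filter as in the statement and let $f\in L_N(\xi)$. We prove that $\varphi(f)\in F$ by induction on $|f|$.

If $|f|\leq N$, then $f$ is a factor of $\xi$. It is therefore a prefix of a factor of length $N$, and so $\varphi(f)\in F$.

If $|f|>N$, then the suffix of $f$ of length $N$ is a factor of $\xi$. Hence $f$ has depth at least $m+3$. By induction, every proper prefix of $f$ has its value in $F$. Proposition~\ref{p:prefixes} gives $\varphi(f)\in F$.
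\end{proof}

We apply this lemma twice, once to each of the filters in Lemma~\ref{l:filters}.

\begin{Prop}\label{p:oneclass}
Let $S$ be a periodic semigroup with the descent property, let $\varphi\colon A^+\to S$ be a homomorphism, and let $\xi$ be uniformly recurrent. Then there is an idempotent $e\in S$ such that $\varphi(w)\gJ e$ for all sufficiently long factors $w$ of $\xi$.
\end{Prop}

\begin{proof}
Let $N$ be given by Lemma~\ref{l:local}. Choose a factor $u$ of $\xi$ that contains all factors of $\xi$ of length $N$. Then choose a word $c$ such that $ucu$ is a factor of $\xi$. Since $|u|\geq N$, every factor of length at most $N$ of a power of $uc$ occurs in $ucu$. Thus all powers of $uc$ belong to $L_N(\xi)$. Let $e$ be the idempotent power of $\varphi(uc)$, so that $e\in\varphi(L_N(\xi))$.

The prime filter $F_\xi$ contains the values of all factors of $\xi$. By Lemma~\ref{l:local}, it contains $e$. In other words, $e$ divides $\varphi(v)$ for some factor $v$ of $\xi$.

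The prime filter $F_e$ contains $\varphi(u)$, and hence the values of all factors of $\xi$ of length $N$. By Lemma~\ref{l:local} again, it contains the values of all factors of $\xi$.

Every sufficiently long factor $w$ of $\xi$ contains $v$. For such $w$, the elements $e$ and $\varphi(w)$ divide each other.
\end{proof}

We can now prove the general finiteness theorem.

\begin{Thm}\label{t:main}
A periodic semigroup with the descent property is locally finite if and only if all of its subgroups are locally finite.
\end{Thm}

\begin{proof}
Necessity is clear. Let $S$ be a periodic semigroup with the descent property whose subgroups are locally finite. Suppose that some homomorphism $\varphi\colon A^+\to S$, with $A$ finite, has infinite image.

Call a word \emph{geodesic} if no shorter word in $A^+$ has the same value under $\varphi$. The geodesic words form an infinite set that is closed under taking factors. By Lemma~\ref{l:minimal}, there is a uniformly recurrent word $\xi$ all of whose factors are geodesic. By Proposition~\ref{p:oneclass}, there are an idempotent $e$ and an integer $\ell\geq 1$ such that $\varphi(w)\gJ e$ for all factors $w$ of $\xi$ of length at least $\ell$.

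Let $u$ be the prefix of $\xi$ of length $\ell$, and put $s=\varphi(u)$. Let $0=k_0<k_1<\cdots$ be the positions at which occurrences of $u$ begin. Write
\[
\xi=ur_1r_2r_3\cdots,\qquad |r_i|=k_i-k_{i-1}.
\]
The factor of $\xi$ that runs from the beginning of the occurrence at $k_{i-1}$ to the end of the occurrence at $k_i$ is $ur_i$. It ends with $u$ and has length greater than $\ell$. Therefore
\[
s\varphi(r_i)\in S^1s\qquad\text{and}\qquad s\varphi(r_i)\gJ e\gJ s.
\]
Uniform recurrence bounds the lengths of the $r_i$, so the set $X=\{\varphi(r_i)\mid i\geq 1\}$ is finite. By Lemma~\ref{l:returns}, the words $ur_1\cdots r_k$, for $k\geq 1$, take only finitely many values. However, these words are geodesic and have distinct lengths, so their values are distinct. This is a contradiction.
\end{proof}

The theorem has a consequence that makes no reference to sequences of elements. By a \emph{nilpotent subsemigroup} of a semigroup with zero, we mean a subsemigroup $T$ such that $T^k=\{0\}$ for some $k$. The least such $k$ is its \emph{nilpotency index}.

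\begin{Cor}
Let $S$ be a periodic semigroup whose subgroups are locally finite. If the nilpotent subsemigroups of the Rees quotients of $S$ have uniformly bounded nilpotency index, then $S$ is locally finite.
\end{Cor}

\begin{proof}
Suppose that $S$ is not locally finite, and let $m\geq 1$. By Theorem~\ref{t:main}, there are $s_1,\dots,s_m\in S$ whose product lies outside the ideal $I$ generated by the elements $s_js_i$ with $i\leq j$. Let $T$ be the subsemigroup of $S/I$ generated by the images of $s_1,\dots,s_m$. Then $T^m\neq\{0\}$. On the other hand, $T^{m+1}=\{0\}$, because no sequence of more than $m$ indices from $\{1,\dots,m\}$ is strictly increasing. So every index $m+1$ occurs.
\end{proof}

\section{Semigroups with the iteration property}

\subsection{Arbitrary exponents}

We begin with the reduction to groups, in which the exponent is allowed to vary.

\begin{Thm}\label{t:anyexponent}
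Let $S$ be a semigroup and let $m\geq 1$. Suppose that every sequence of $m$ elements of $S$ is $n$-iterable for some $n\geq 2$, which may depend on the sequence. Then $S$ is periodic, and it is locally finite if and only if its subgroups are locally finite.
\end{Thm}

\begin{proof}
Applying~\eqref{eq:iteration} to the constant sequence $s,\dots,s$ gives
\begin{equation}\label{eq:periodic}
s^m=s^{m+k(n-1)}
\end{equation}
for some $1\leq k\leq m$ and $n\geq 2$. Hence $S$ is periodic. It has the descent property by Proposition~\ref{p:examples}, and so Theorem~\ref{t:main} applies.
\end{proof}

\begin{Rmk}
The condition on subgroups cannot be omitted. If $n-1\geq 665$ is odd, then the free Burnside group of rank two and exponent $n-1$ is infinite~\cite{Adian}, and it satisfies $C(n,1)$.
\end{Rmk}

By Zelmanov's solution of the restricted Burnside problem~\cite{Z1,Z2}, a finitely generated residually finite group of finite exponent is finite. This yields the following consequence.

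\begin{Cor}
Let $n\geq 2$ and $m\geq 1$. A finitely generated residually finite semigroup satisfying $C(n,m)$ is finite.
\end{Cor}

\begin{proof}
The subgroups of such a semigroup are residually finite groups. By~\eqref{eq:periodic}, their exponents divide $(n-1)\,m!$. They are therefore locally finite, and Theorem~\ref{t:anyexponent} applies.
\end{proof}

\subsection{Exponents two and three}

For these exponents, no hypothesis on subgroups is needed. To handle the groups, we use the theorem of Restivo and Reutenauer~\cite{RR}: a periodic semigroup is locally finite if, for some $M$, every sequence of $M$ elements is permutable.

\begin{Lemma}\label{l:groups}
Let $G$ be a periodic group in which every sequence of $m$ elements is permutable, $2$-iterable or $3$-iterable. Then $G$ is locally finite.
\end{Lemma}

\begin{proof}
By Ramsey's theorem, there is $M$ such that every red--blue colouring of the pairs from $\{0,\dots,M\}$ has a red triangle or a blue clique with $m+1$ vertices. We show that every sequence $g_1,\dots,g_M$ in $G$ is permutable. For $0\leq i<j\leq M$, put $g_{i,j}=g_{i+1}\cdots g_j$. Colour $\{i,j\}$ red if $g_{i,j}^2=1$, and blue otherwise.

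Suppose that $i<j<k$ is a red triangle. Then $x=g_{i,j}$ and $y=g_{j,k}$ satisfy $x^2=y^2=(xy)^2=1$, whence $xy=yx$. Exchanging these two blocks shows that $g_1,\dots,g_M$ is permutable.

Suppose instead that $i_0<\dots<i_m$ is a blue clique, and consider the sequence $g_{i_0,i_1},\dots,g_{i_{m-1},i_m}$. If it were $2$-iterable or $3$-iterable, then cancellation in~\eqref{eq:iteration} would give $g_{i_p,i_q}^2=1$ for some $p<q$, contrary to the colouring. Hence this sequence is permutable. A nontrivial permutation of its terms induces a nontrivial permutation of $g_1,\dots,g_M$, so the latter sequence is permutable as well.

The theorem of Restivo and Reutenauer now shows that $G$ is locally finite.
\end{proof}

\begin{Prop}\label{p:mixed}
Let $S$ be a periodic semigroup in which every sequence of $m$ elements is permutable, $2$-iterable or $3$-iterable. Then $S$ is locally finite.
\end{Prop}

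\begin{proof}
The hypothesis passes to the subgroups of $S$, which are therefore locally finite by Lemma~\ref{l:groups}. By Proposition~\ref{p:examples}, $S$ has the descent property. Now apply Theorem~\ref{t:main}.
\end{proof}

We obtain the solution of the problem stated in the introduction.

\begin{Thm}\label{t:iteration}
For a finitely generated semigroup $S$, the following are equivalent:
\begin{enumerate}
\item $S$ is finite;
\item $S$ satisfies $C(2,m)$ for some $m\geq 1$;
\item $S$ satisfies $C(3,m)$ for some $m\geq 1$.
\end{enumerate}
\end{Thm}

\begin{proof}
If (2) or (3) holds, then $S$ is periodic by~\eqref{eq:periodic}, and hence finite by Proposition~\ref{p:mixed}.

The converse is well known. Let $S$ be finite. Given $s_1,\dots,s_m\in S$, colour each pair $0\leq i<j\leq m$ with the element $s_{i+1}\cdots s_j$. If $m$ is large enough in terms of $|S|$, then Ramsey's theorem gives a monochromatic triangle. Its colour is an idempotent. So some block of the sequence has an idempotent product, and~\eqref{eq:iteration} holds for that block and every $n\geq 1$.
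\end{proof}

A compactness argument makes the conclusion uniform.

\begin{Cor}\label{c:bound}
For $n\in\{2,3\}$ and $k,m\geq 1$, there are only finitely many $k$-generated semigroups satisfying $C(n,m)$, up to isomorphism.
\end{Cor}

\begin{proof}
All such semigroups are finite by Theorem~\ref{t:iteration}. Suppose that there is a sequence $S_1,S_2,\dots$ of them whose orders tend to infinity, and choose a generating $k$-tuple in each. These tuples define $k$ elements of a nonprincipal ultraproduct of the $S_i$. Let $U$ be the subsemigroup that they generate.

The condition $C(n,m)$ is a universal first-order sentence, so it holds in $U$. Thus $U$ is finite, and it is defined by finitely many relations in the given generators. By \L o\'s's theorem, these relations hold simultaneously in infinitely many $S_i$. Each of these $S_i$ is a quotient of $U$, which contradicts the growth of their orders.
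\end{proof}

\subsection{A pumping condition for regular languages}

The next corollary is the two-sided version of the uniform pumping condition of~\cite{dLV91}.

\begin{Cor}\label{c:languages}
A language $L\subseteq A^*$ is regular if and only if there is $m\geq 1$ with the following property. For all $u_1,\dots,u_m\in A^+$, there are $1\leq i\leq j\leq m$ such that, for all $x,y\in A^*$,
\[
xu_1\cdots u_my\in L\iff xu_1\cdots u_{i-1}(u_i\cdots u_j)^2u_{j+1}\cdots u_my\in L.
\]
For fixed $A$ and $m$, only finitely many languages have this property.
\end{Cor}

\begin{proof}
The property says that the syntactic semigroup of $L$ satisfies $C(2,m)$. This semigroup is generated by the image of $A$, and it is finite exactly when $L$ is regular. The two assertions follow from Theorem~\ref{t:iteration} and Corollary~\ref{c:bound}.
\end{proof}

Varricchio~\cite{Var} proved that regularity also follows when the block is allowed to depend on $x$ and $y$, provided that it can be pumped with every positive exponent. We do not know whether the single exponent $2$ suffices in that setting.

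\end{document}
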